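\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\CalE}{\mathcal{E}}
\newcommand{\del}{\partial}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\vint}[1]{\left\langle#1\right\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\bf #1}\ \,}

\begin{document}

\title[Equilibrium of a Kinetic Equation with Internal State]
{A short proof of existence and regularity for the equilibrium of a kinetic equation with internal state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When bacteria adapt quickly and respond stiffly, their velocity and internal state relax to an equilibrium which may be singular. Perthame, Sun, Tang and Yasuda proved that this equilibrium exists, is unique and positive, and has a bounded velocity average, and they estimated its singularities. We give a short proof of their whole theorem. It rests on one two-sided bound for the kernel of a single run and on the contraction principle. The same contraction solves the corrector equation and shows that the macroscopic drift is bounded uniformly in the chemical gradient, as they conjectured.
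\end{abstract}

\maketitle

\section{Introduction}

An {\it E. coli} cell climbs a chemical gradient by adjusting how often it interrupts its straight runs to pick a new direction. This frequency is controlled by a methylation level that lags behind the external signal, and kinetic models carrying such an internal variable were developed in \cite{EO}. Let $y$ be the lag, $v\in\VV$ the velocity and $G$ the constant gradient. For fast adaptation and stiff response, Perthame, Sun, Tang and Yasuda \cite{PSTY} study the equation
\begin{align*}
 \epsilon^\alpha\del_t q+\epsilon v\cdot\nabla_x q+\del_y\big((v\cdot G-y)q\big)
 =\big(\Lambda_0(y)+\epsilon\Lambda_1(y)\big)\big(\vint{q}-q\big),\qquad \alpha=1,2,
\end{align*}
where $\vint{\cdot}$ is the average in $v$. To leading order $q=\rho(t,x)Q_0(y,v)$, with
\begin{align}\label{eq:Q}
 T_0Q_0:=\del_y\big((v\cdot G-y)Q_0\big)-\Lambda_0(y)\big(\vint{Q_0}-Q_0\big)=0,
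 \qquad Q_0\ge0,\qquad \iint Q_0\dd y\dd v=1 .
\end{align}
They formally derive a hyperbolic equation and a flux-limited Keller-Segel equation for $\rho$. Both derivations depend on their main rigorous result, \cite[Theorem 3.1]{PSTY}, which solves \eqref{eq:Q} and describes $Q_0$ near the diagonal $\{y=v\cdot G\}$, where the transport degenerates.

The proof in \cite{PSTY} uses a different tool for each assertion. A solution is obtained from an evolution problem by propagation of the support and weak compactness. Its average is bounded through estimates of logarithmic integrals. Positivity is shown next, and uniqueness then follows from a relative entropy inequality. The corrector equation is treated separately, by Fredholm theory.

Related equations have been studied by probabilistic methods. For constant $\Lambda_0$, equation \eqref{eq:Q} describes a run-and-tumble particle in a harmonic trap, and Gu\'eneau, Majumdar and Schehr \cite{GMS} compute $\vint{Q_0}$ from the Cifarelli-Regazzini formula \cite{CR}. Their method needs run times that are independent of $y$. For finitely many velocities, singularities of stationary densities are analysed in \cite{BHM,Hahn}. These works do not cover a variable rate together with a continuum of velocities, and we know of no proof of the full theorem other than the original one.

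The purpose of this note is to deduce the whole theorem from one estimate. Let $k(z,y)$ be the probability density that a run which starts at $z$ ends at $y$. For some $\theta\le 1/3$ and some function $\kappa$ which is positive on $(-|G|,|G|)$, we have
\begin{align*}
 \kappa(y)\le k(z,y)\le C|y-z|^{-\theta}.
\end{align*}
This is used in three ways.
\begin{enumerate}
\item The lower bound makes the integral operator with kernel $k$ a strict contraction on probability densities. Existence, uniqueness and positivity follow together, with no evolution problem, compactness or entropy.
\item The upper bound makes the iterated kernel bounded, so that $\vint{Q_0}\in L^\infty$. All the bounds at the diagonal are then read from one formula.
\item The contraction rate does not depend on $G$. A geometric series therefore inverts $T_0$ uniformly in $G$, which proves the conjecture stated after \cite[Theorem 2.2]{PSTY}.
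\end{enumerate}

Several ingredients are borrowed. The integration along characteristics and the kernel $k$ with its normalization appear, up to a factor involving $\Lambda_0$, in \cite[Appendix A]{PSTY}. The comparison with constant rates and the passage from $L^1$ to $L^\infty$ in two steps come from \cite[Section 3]{PSTY}. Our lower bound is a version of the positivity estimate given there; the saving comes from applying it to the kernel before any solution is known. Observing a jump process at its jump times is a classical device \cite{Costa}. The contraction argument is Doeblin's, see \cite[Theorem 2.1]{CM}. Arguments of that type were applied to run-and-tumble equations without internal state in \cite{EY}, and to similar Markov chains on an interval in \cite{MB}. No result of these papers is used in our proofs.

Section 2 introduces the kernel and estimates it. The theorem is stated and proved in Section 3, and Section 4 concludes. The corrector equation, which is not needed for the theorem, is treated in the appendix.

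\section{The Kernel of a Single Run}

As in \cite{PSTY}, the velocity space $\VV$ is $[-1,1]$ or the unit sphere $\mathbb S^d\subset\R^{d+1}$ with $d\ge2$. We take $G\neq0$ and assume that
\begin{align}\label{hyp}
 \Lambda_0\in C(\R),\qquad 0<\lambda_1\le\Lambda_0\le\lambda_2 .
\end{align}
We give $\dd v$ total mass one, which only multiplies $Q_0$ by a constant. A {\it probability solution} of \eqref{eq:Q} is a probability measure $Q$ on $\R\times\VV$ such that, for all $\phi\in C^1_c(\R\times\VV)$,
\begin{align}\label{weak}
 \int L\phi\dd Q=\int\Lambda_0\vint{\phi}\dd Q,
 \qquad\text{where}\quad L\phi=\Lambda_0\phi-(v\cdot G-y)\del_y\phi .
\end{align}

Replacing $Q_0(y,v)$ by $|G|Q_0(|G|y,v)$ and $\Lambda_0(y)$ by $\Lambda_0(|G|y)$ preserves \eqref{hyp} and turns $G$ into $G/|G|$. In this section and in all proofs we therefore assume $|G|=1$, and we write
\begin{align*}
 w=v\cdot G,\qquad I=[-1,1].
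\end{align*}
Under $\dd v$, the variable $w$ has density $1/2$ or $c_d(1-w^2)^{(d-2)/2}$. This density is positive on $(-1,1)$ and bounded by a constant $M$.

During a run, the internal state moves from its initial value $z$ towards $w$. It reaches $y$ with probability
\begin{align*}
 S(z,y,v)=\exp\Big(-\int_z^y\frac{\Lambda_0(s)}{w-s}\dd s\Big).
\end{align*}
This formula defines a $C^1$ function on the set where $z$ and $y$ lie strictly on the same side of $w$. When $y$ is between $z$ and $w$, assumption \eqref{hyp} gives
\begin{align}\label{S}
 \Big|\frac{w-y}{w-z}\Big|^{\lambda_2}\le S(z,y,v)\le\Big|\frac{w-y}{w-z}\Big|^{\lambda_1}.
\end{align}
Put $E(z,y,v)=S(z,y,v)/|w-y|$ if $y$ is strictly between $z$ and $w$, and $E=0$ otherwise. We first check Duhamel's formula in the class of measures.

\begin{lem}\label{lem:Duhamel}
Let $F$ be a function in $L^1(I\times\VV)$, or a finite measure on $I$ regarded as independent of $v$. In both cases write
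\begin{align*}
 \CalE F(y,v)=\int_I E(z,y,v)F(z,v)\dd z .
\end{align*}
Then $\CalE F$ is integrable and vanishes for $y\notin I$. It is the only finite signed measure $h$ on $I\times\VV$ such that
\begin{align}\label{source}
 \int L\phi\dd h=\iint\phi F\dd z\dd v\qquad\text{for all }\phi\in C^1(\R\times\VV).
\end{align}
\end{lem}

\begin{proof}
Let $z\in I$ and $z\ne w$. Then $E(z,\cdot,v)$ vanishes outside $I$, and $S\to0$ as $y\to w$ by \eqref{S}. Since $\del_y(S\phi)=-S\,L\phi/(w-y)$, we have
\begin{align}\label{Green}
 \int_I E\,L\phi\dd y=-\int_z^w\del_y(S\phi)\dd y=\phi(z,v),
 \qquad\text{and for $\phi=1$,}\quad \int_I\Lambda_0E\dd y=1 .
\end{align}
The set $\{z=w\}$ is negligible for $F\dd z\dd v$, because $w$ has a density. Integrating \eqref{Green} against $|F|$ and $F$ shows that $\CalE F$ is integrable and solves \eqref{source}.

Let $D$ be the difference of two solutions, and let $\psi\in C^1$ vanish near the diagonal. The function
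\begin{align*}
 \phi(z,v)=\int_z^w S(z,y,v)\,\frac{\psi(y,v)}{w-y}\dd y
\end{align*}
also vanishes near the diagonal. It is $C^1$, since the integrand is zero near $y=w$, and differentiating in $z$ gives $L\phi=\psi$. Hence $\int\psi\dd D=0$, so $D$ is carried by the diagonal. There $L\phi=\Lambda_0\phi$ for every $\phi$. Thus $\Lambda_0D=0$ and $D=0$.
\end{proof}

We now average over the velocity. For $y,z\in I$ and $f\in L^1(I)$, set
\begin{align*}
 k(z,y)=\Lambda_0(y)\vint{E(z,y,\cdot)},\qquad
 Kf(y)=\int_I k(z,y)f(z)\dd z=\Lambda_0(y)\vint{\CalE f}(y).
\end{align*}
By \eqref{Green}, $\int_I k(z,y)\dd y=1$ for every $z$. Hence $K$ preserves positivity and integrals.

\begin{lem}\label{lem:kernel}
Let $\theta=\min(\lambda_1,1/3)$. There are a constant $C$ and a continuous function $\kappa$, positive on $(-1,1)$, which depend only on $\lambda_1,\lambda_2,\VV$ and satisfy
\begin{align}\label{k}
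 \kappa(y)\le k(z,y)\le C|y-z|^{-\theta},\qquad y,z\in I,\quad y\neq z .
\end{align}
Consequently, with $\gamma=\int_I\kappa\in(0,1]$,
\begin{align}\label{contraction}
 \norm{Kf}_{L^1}\le(1-\gamma)\norm{f}_{L^1}\qquad\text{whenever }\int_I f=0 .
\end{align}
\end{lem}

\begin{proof}
Where $E\neq0$, the ratio in \eqref{S} is less than one, so the exponent $\lambda_1$ may be lowered to $\theta$. Since also $|y-z|\le|w-z|\le2$ and $|w-y|\le2$, we find there
\begin{align*}
 2^{-1-\lambda_2}|w-y|^{\lambda_2}\le E(z,y,v)\le|w-y|^{\theta-1}|y-z|^{-\theta}.
\end{align*}
The velocities with $E\ne0$ are $\{w>y\}$ if $z<y$, and $\{w<y\}$ if $z>y$. Averaging in $v$ gives \eqref{k} with
\begin{align*}
 \kappa(y)=\frac{\lambda_1}{2^{1+\lambda_2}}
 \min\Big\{\vint{(w-y)_+^{\lambda_2}},\vint{(y-w)_+^{\lambda_2}}\Big\},
 \qquad C=\lambda_2M\int_{-2}^2|r|^{\theta-1}\dd r .
\end{align*}
If $\int_I f=0$, then $Kf(y)=\int_I\big(k(z,y)-\kappa(y)\big)f(z)\dd z$. This kernel is non-negative and has integral $1-\gamma$ in $y$, which proves \eqref{contraction}.
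\end{proof}

\section{Existence, Uniqueness and Bounds for $Q_0$}

The following statement is \cite[Theorem 3.1]{PSTY}.

\begin{thm}[Perthame, Sun, Tang, Yasuda]\label{thm:main}
Assume \eqref{hyp} and let $G\neq 0$. Equation \eqref{eq:Q} has exactly one probability solution $Q_0$. It is a function, supported in $[-|G|,|G|]\times\VV$ and strictly positive on $(-|G|,|G|)\times\VV$, with the following properties.

\smallskip
\noindent(a) The average $\vint{Q_0}$ is bounded, and $Q_0$ is Lipschitz on each compact subset of $(\R\times\VV)\setminus\{y=v\cdot G\}$.

\smallskip
\noindent(b) When $\lambda_2<1$, $Q_0$ blows up on $\{y=v\cdot G,\ |y|<|G|\}$. More precisely, $Q_0\ge c\,|v\cdot G-y|^{\lambda_2-1}$, where $c>0$ is uniform for $y$ in compact subsets of $(-|G|,|G|)$.

\smallskip
\noindent(c) When $\lambda_1>1$, $Q_0$ is bounded.

\smallskip
\noindent(d) When $\lambda_1<1$,
\begin{align*}
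 Q_0(y,v)\le\frac{\lambda_2(2|G|)^{1-\lambda_1}}{1-\lambda_1}
 \norm{\vint{Q_0}}_{L^\infty}|v\cdot G-y|^{\lambda_1-1}.
\end{align*}
Finally, $Q_0$ depends on $v$ only through $v\cdot G$, and $Q_0(y,v)=Q_0(-y,-v)$ if $\Lambda_0$ is even.
\end{thm}

\begin{proof}
We take $|G|=1$ and work with the density of tumbles $\Lambda_0\vint{Q_0}$.

\step{Existence}
The probability densities form a closed subset of $L^1(I)$, on which $K$ is a strict contraction by \eqref{contraction}. Let $p_*$ be its unique fixed point. Let $p$ be the multiple of $p_*$ with $\int_I p/\Lambda_0=1$, extended by zero outside $I$, and define
\begin{align*}
 Q_0=\CalE p\ge 0 .
\end{align*}
Then $\Lambda_0\vint{Q_0}=Kp=p$. Hence $Q_0$ has mass one, and \eqref{source} with $F=p$ is exactly \eqref{weak}. By construction $Q_0$ is supported in $I\times\VV$ and depends on $v$ only through $w$.

\step{Uniqueness and symmetry}
Let $Q$ be any probability solution and let $A>1$. In \eqref{weak} take $\phi=\phi(y)$ with $\phi=1$ on $I$, $\phi=0$ for $|y|\ge A$, and $y\phi'(y)<0$ in between. This gives $\int(w-y)\phi'(y)\dd Q=0$. The integrand is positive for $1<|y|<A$ and zero elsewhere. As $A$ is arbitrary, $Q$ is carried by $I\times\VV$.

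Let $q$ be the $y$-marginal of $\Lambda_0Q$. Then \eqref{weak} is \eqref{source} with $F=q$, so $Q=\CalE q$ by Lemma~\ref{lem:Duhamel}. In particular $Q$ and $q$ are integrable functions, and $q=\Lambda_0\vint{Q}=Kq$. Thus $q$ is a multiple of $p_*$, and the normalization gives $Q=Q_0$. If $\Lambda_0$ is even, this applies to $Q=Q_0(-y,-v)$.

\step{Proof of (a)}
By \eqref{k} and the Cauchy-Schwarz inequality, the kernel of $K^2$ is bounded:
\begin{align*}
 \int_I k(z,x)k(x,y)\dd x\le C^2\int_{-2}^2|r|^{-2\theta}\dd r<\infty .
\end{align*}
Therefore $p=K^2p$ and $\vint{Q_0}=p/\Lambda_0$ are bounded. For $y<w$ we have
\begin{align*}
 Q_0(y,v)=\frac1{w-y}\int_{-\infty}^yS(z,y,v)\,p(z)\dd z .
\end{align*}
This is locally Lipschitz, since $S$ is $C^1$ and $p$ is bounded with compact support. For $y>w$ the same formula holds with $+\infty$ in place of $-\infty$.

\step{Positivity and proof of (b), (c), (d)}
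Let $y\in I$ and $r=|w-y|>0$. The substitution $z=z_u:=w+u(y-w)$ and \eqref{S} give
\begin{align*}
 Q_0(y,v)=\int_1^\infty S(z_u,y,v)\,p(z_u)\dd u,
 \qquad u^{-\lambda_2}\le S(z_u,y,v)\le u^{-\lambda_1}.
\end{align*}
We have $p\le\lambda_2\norm{\vint{Q_0}}_{L^\infty}$, and $p(z_u)=0$ for $u>2/r$. Hence
\begin{align}\label{upper}
 Q_0(y,v)\le\lambda_2\norm{\vint{Q_0}}_{L^\infty}\int_1^{2/r}u^{-\lambda_1}\dd u .
\end{align}
The integral is at most $1/(\lambda_1-1)$ if $\lambda_1>1$, and at most $(2/r)^{1-\lambda_1}/(1-\lambda_1)$ if $\lambda_1<1$. Undoing the scaling turns $2/r$ into $2|G|/|v\cdot G-y|$, so (c) and (d) follow.

Next, $p=Kp\ge\kappa\int_Ip$ by \eqref{k}. For $0<\delta<1/2$ we thus have $p\ge m_\delta>0$ on $[-1+\delta,1-\delta]$. This interval contains $z_u$ when $|y|\le1-2\delta$ and $1\le u\le1+\delta/r$. Hence
\begin{align}\label{lower}
 Q_0(y,v)\ge m_\delta\int_1^{1+\delta/r}u^{-\lambda_2}\dd u,\qquad |y|\le1-2\delta .
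\end{align}
Since $r\le2$, the right-hand side is bounded below by a positive constant. This proves strict positivity (on the diagonal, which is a null set, we assign to $Q_0$ its lower limit). Since $1+\delta/r\le3/r$, the right-hand side is also at least $m_\delta\,\delta\,3^{-\lambda_2}r^{\lambda_2-1}$, which proves (b).
\end{proof}

\begin{rmk}
The borderline cases of \cite[Remark 3.1]{PSTY} are included. For $\lambda_1=1$, \eqref{upper} is a logarithmic upper bound, and for $\lambda_2=1$, \eqref{lower} is a logarithmic lower bound.
\end{rmk}

\begin{rmk}
The bound $M$ enters only the upper estimate in \eqref{k}. Existence, uniqueness, positivity and (b) therefore hold on the circle $\mathbb S^1$ as well. Property (a) does need $d\ge2$. On the circle, with $|G|=1$ and $\Lambda_0\equiv\lambda$, the average $\vint{Q_0}$ is proportional to $(1-y^2)^{\lambda-1/2}$, see \cite{GMS}, and this is unbounded for $\lambda<1/2$.
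\end{rmk}

\section{Conclusion}

Seen from one tumble to the next, the internal state loses a fixed fraction of its memory at each step, and its law has a bounded density after two steps. These two facts yield the equilibrium and the bound on its average. The singularity on the diagonal is created during the last run alone, which is why a single integral describes it.

The macroscopic limits of \cite{PSTY} are formal, and we have not changed their status. Their two analytic inputs, the equilibrium and the corrector, both follow from \eqref{contraction}.

\appendix
\section{The corrector equation and the bound on the drift}

The drift in the diffusion limit of \cite[Theorem 2.2]{PSTY} is
\begin{align*}
 c_{0,2}=\iint(v-v_0)\,T_0^{-1}\big(\Lambda_1(\vint{Q_0}-Q_0)\big)\dd y\dd v,
 \qquad v_0=\iint v\,Q_0\dd y\dd v,
\end{align*}
where $\Lambda_1$ is bounded. Its boundedness in $G$ is proved there for constant $\Lambda_0$ and conjectured in general. The next result proves the conjecture. It also contains \cite[Theorem A.1]{PSTY}, without the pointwise assumption on the source made there.

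Functions on $\Omega=(-|G|,|G|)\times\VV$ are extended by zero, and equations hold in the sense of distributions on $\R\times\VV$. This encodes the zero boundary condition at $y=\pm|G|$.

\begin{thm}
Assume \eqref{hyp}. For every $R\in L^1(\Omega)$ with $\iint R=0$, there is a unique $h=T_0^{-1}R\in L^1(\Omega)$ with $T_0h=R$ and $\iint h=0$. With the constant $\gamma$ of Lemma~\ref{lem:kernel}, which is independent of $G$,
\begin{align*}
 \norm{h}_{L^1}\le\frac{4}{\gamma\lambda_1}\norm{R}_{L^1},
 \qquad |c_{0,2}|\le\frac{8}{\gamma\lambda_1}\norm{\Lambda_1}_{L^\infty}.
\end{align*}
\end{thm}

\begin{proof}
The scaling of Section 2 preserves $L^1$ norms, so we take $|G|=1$. By Lemma~\ref{lem:Duhamel}, $T_0h=R$ holds if and only if $h=\CalE(q+R)$ with $q=\Lambda_0\vint{h}$, that is, with
\begin{align*}
 q=Kq+g,\qquad g=\Lambda_0\vint{\CalE R}.
\end{align*}
By \eqref{Green}, $\int_I g=0$ and $\norm{g}_{L^1}\le\norm{R}_{L^1}$. By \eqref{contraction}, the series $q=\sum_{n\ge0}K^ng$ is a solution and $\norm{q}_{L^1}\le\norm{R}_{L^1}/\gamma$. Using \eqref{Green} again, $h_1=\CalE(q+R)$ has norm at most $2\norm{R}_{L^1}/(\gamma\lambda_1)$. Then $h=h_1-(\iint h_1)Q_0$ has the required properties.

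If $R=0$, then $q-(\int_I q)p_*$ is fixed by $K$ and has integral zero, so it vanishes by \eqref{contraction}. Hence $h$ is a multiple of $Q_0$, and $\iint h=0$ forces $h=0$. This proves uniqueness.

Finally take $R=\Lambda_1(\vint{Q_0}-Q_0)$, which has integral zero and norm at most $2\norm{\Lambda_1}_{L^\infty}$. Since $\iint h=0$ and $|v|\le1$, we obtain $|c_{0,2}|=|\iint v\,h|\le\norm{h}_{L^1}$.
\end{proof}

\end{document}
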